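\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\newcommand{\Le}{\mathbb L}
\newcommand{\ground}{\mathbf{k}}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Chuang and Lazarev that a map $A\to B$ of differential graded algebras is a homotopy epimorphism exactly when it is a homological epimorphism. Both implications are read off from one isomorphism, which expresses the kernel of the codiagonal $B*_AB\to B$ through the kernel of the multiplication $B\otimes_AB\to B$. The ground ring is an arbitrary commutative ring, and no flatness or boundedness is assumed.
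\end{abstract}

\title[Epimorphisms of dg algebras and the codiagonal]{Homological epimorphisms, homotopy epimorphisms and the kernel of the codiagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
A homomorphism of rings $A\to B$ is an \emph{epimorphism} when homomorphisms out of $B$ are determined by their restrictions to $A$. This property is detected by the invertibility of either of two maps: the codiagonal $\nabla:B*_AB\to B$ and the multiplication $\mu:B\otimes_AB\to B$. For $\nabla$ this is formal; for $\mu$ it is a classical result, cf.\ \cite{Sil} and \cite[Proposition 4.1.1]{Coh}.

For differential graded (dg) algebras both tests have derived versions. One speaks of a \emph{homotopy epimorphism} if the derived codiagonal is a quasi-isomorphism, and of a \emph{homological epimorphism} if the derived multiplication is. Chuang and Lazarev proved that the two notions agree \cite[Theorem 4.4]{CL}. One of their implications rests on Cohn's filtration of a free product and his computation of its graded pieces under a flatness hypothesis \cite[Theorem 4.6]{Coh1}. The other rests on a formula for the module of differentials of a free product \cite[Theorem 5.8.8]{Coh}.

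The theorem has since been proved again by $\infty$-categorical methods. Ramzi \cite{Ram} treats algebras in a stably symmetric monoidal $\infty$-category by passing to their module categories. Bambozzi \cite[Theorem 3.8]{Bam} works in additive monoidal $\infty$-categories. He uses the monoidal $\infty$-category of bimodules and Lurie's theorem on quasi-units in one direction, and a coherent form of Silver's argument with derivations in the other; he also gives an alternative proof for closed categories. These results are more general than the one considered here, and they depend on the foundations laid in \cite{Lur}.

Our purpose is to show that for dg algebras a single strict identity suffices. For \emph{every} map of dg algebras $A\to B$ there is an isomorphism of complexes
\begin{equation}\label{eq:intro}
\Ker\nabla\;\cong\;\Ker\mu\otimes_B(B*_AB),
\end{equation}
whose inverse maps can both be written down. It exhibits $\Ker\mu$ as a direct summand of $\Ker\nabla$, which gives one implication. It also turns a $B$-linear contraction of $\Ker\mu$ into a contraction of $\Ker\nabla$, which gives the other. No structure theory of free products, spectral sequences or mapping spaces are involved, and homotopical algebra enters only through the choice of a free resolution. As a by-product we find that, for an epimorphism of ordinary algebras, the first obstructions to the two derived properties are isomorphic.

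The ring theory behind (\ref{eq:intro}) is old. The identity is a relative, one-step form of the description by Cuntz and Quillen of $B*B$ in terms of noncommutative differential forms \cite[Section 1]{CQ}, cf.\ also \cite{Cun}. It could also be extracted from the formula for differentials quoted above. We prove it directly by encoding a derivation in triangular matrices, a device found in the work of Lewin \cite{Lew} and of Bergman and Dicks \cite{BD}. What we believe to be new is the observation that this identity alone yields both halves of the derived theorem.

\subsection{Notation and conventions}
Fix a commutative ring $\ground$. Complexes are $\mathbb Z$-graded and possibly unbounded, with differential $d$ of degree $-1$. Dg algebras are associative, unital and $\ground$-linear. The symbol $*_A$ denotes the ordinary pushout of dg algebras, and $*^{\Le}_A$ the homotopy pushout. A dg algebra $B$ is a \emph{cell extension} of $A$ if, as a graded algebra, it is obtained by freely adjoining to $A$ sets $Y_1,Y_2,\ldots$ of homogeneous generators, with $dY_n\subset A\langle Y_1,\ldots,Y_{n-1}\rangle$. A right dg $A$-module is \emph{semi-free} if it has a homogeneous $A$-basis $W_0\sqcup W_1\sqcup\cdots$ with $dW_n\subset\sum_{m<n}W_mA$. Extension of scalars preserves semi-free modules.

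The proof of the theorem quotes only the following two standard facts.
\begin{enumerate}
\item[(A)] Dg algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Cell extensions are cofibrations, and every map is a cell extension followed by a surjective quasi-isomorphism; cf.\ \cite[Theorem 4.1]{SS} and \cite[Section 2]{BCL}. As in any model category, the pushout of two cofibrations with a common cofibrant source is a homotopy pushout.
\item[(B)] If $P$ is a semi-free right dg $A$-module, then $P\otimes_A-$ preserves quasi-isomorphisms, and every dg module map from $P$ to an acyclic module is $A$-linearly null-homotopic; cf.\ \cite[Section 6]{FHT}. Derived tensor products are computed by semi-free resolutions.
\end{enumerate}

\section{Cellular maps of dg algebras}
We first arrange that the derived constructions coincide with the ordinary ones.

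\begin{defi}
A map of dg algebras $A\to B$ is \emph{cellular} if $A$ is a cell extension of $\ground$ and $B$ is a cell extension of $A$.
\end{defi}

The next lemma is well known; we include the argument.

\begin{lem}\label{lem:semifree}
If $A\to B$ is cellular, then $B$ is a semi-free right dg $A$-module.
\end{lem}
\begin{proof}
Write $A=\ground\langle X\rangle$ and $B=\ground\langle X\sqcup Y\rangle$. We assign positive integer weights to the generators, the weight of a monomial being the sum of the weights of its letters. Going through the generators in the order in which they were adjoined, give each generator $z$ a weight exceeding those of the finitely many monomials in $dz$. By the Leibniz rule, $d$ takes every monomial to a combination of monomials of smaller weight.

Every monomial is uniquely a product $wa$, where $a$ is a monomial in $X$ and $w$ is either $1$ or a monomial ending in a letter of $Y$. These $w$ therefore form an $A$-basis of $B$, and we take $W_n$ to consist of those of weight $n$.
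\end{proof}

Let $f:A\to B$ be any map of dg algebras. Applying (A) twice gives a cellular map $f':A'\to B'$ and quasi-isomorphisms $p:A'\to A$ and $q:B'\to B$ with $qf'=fp$. We call $f'$ a \emph{cellular model} of $f$.

\begin{lem}\label{lem:model}
The derived codiagonal $B*^{\Le}_AB\to B$ and the derived multiplication $B\otimes^{\Le}_AB\to B$ are, up to quasi-isomorphism, the ordinary maps $B'*_{A'}B'\to B'$ and $B'\otimes_{A'}B'\to B'$.
\end{lem}
\begin{proof}
For the codiagonal this is the last sentence of (A). By Lemma \ref{lem:semifree} and (B), the map $B'\to B'\otimes_{A'}A$ is a quasi-isomorphism, so $B'\otimes_{A'}A\to B$ is a semi-free resolution over $A$. Hence the derived multiplication is the map $B'\otimes_{A'}B\to B$, $b'\otimes b\mapsto q(b')b$. The quasi-isomorphisms $\id\otimes q$ and $q$ identify it with $B'\otimes_{A'}B'\to B'$.
\end{proof}

\section{The kernel of the codiagonal}\label{sec:kernel}
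In this section $f:A\to B$ is an arbitrary map of dg algebras and nothing is derived. Let $C=B*_AB$, with canonical maps $i,j:B\to C$, so that $if=jf$ and $\nabla i=\nabla j=\id$. Set
\[
I=\Ker(\nabla:C\to B),\qquad \Omega=\Ker(\mu:B\otimes_AB\to B).
\]
The chain map $\delta:B\to\Omega$ given by $\delta(b)=1\otimes b-b\otimes1$ vanishes on $f(A)$ and satisfies
\begin{equation}\label{eq:leibniz}
\delta(bb')=b\,\delta(b')+\delta(b)\,b'.
\end{equation}
The map of right dg $B$-modules
\begin{equation}\label{eq:projection}
\pi:B\otimes_AB\to\Omega,\qquad \pi(b\otimes b')=b\otimes b'-1\otimes bb'=-\delta(b)\,b'
\end{equation}
is the identity on $\Omega$. In particular, $\delta(B)$ generates $\Omega$ as a right $B$-module.

Regard $C$ as a left $B$-module through $j$, and form the dg $B$-$C$-bimodule $M=\Omega\otimes_BC$.

\begin{lem}\label{lem:kernel}
The map
\[
\phi:\Omega\otimes_BC\to I,\qquad \Big(\sum_r b_r\otimes b_r'\Big)\otimes c\mapsto\sum_r i(b_r)\,j(b_r')\,c
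\]
is an isomorphism of complexes.
\end{lem}
\begin{proof}
Since $if=jf$, the formula defines a chain map, and its image lies in $I$ because $\sum_r b_rb_r'=0$. For $b\in B$, $m\in M$ and $c\in C$ we have
\[
\phi(bmc)=i(b)\,\phi(m)\,c,\qquad \phi(\delta(b)\otimes c)=\big(j(b)-i(b)\big)c.
\]

To construct the inverse, let $T=\left(\begin{smallmatrix}B&M\\0&C\end{smallmatrix}\right)$ be the dg algebra of triangular matrices, with entrywise grading and differential. By (\ref{eq:leibniz}), the assignments
\[
b\mapsto\begin{pmatrix}b&0\\0&i(b)\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}b&\delta(b)\otimes1\\0&j(b)\end{pmatrix}
\]
are maps of dg algebras $B\to T$. They agree on $f(A)$, so together they define a map of dg algebras $C\to T$. Its diagonal entries are $\nabla$ and $\id_C$, as one sees on $i(B)$ and $j(B)$. Its corner entry $D:C\to M$ therefore satisfies
\[
D(cc')=\nabla(c)D(c')+D(c)c',\qquad D(i(b))=0,\qquad D(j(b))=\delta(b)\otimes1.
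\]

As $\nabla$ kills $j(b)-i(b)$, we get
\[
D\phi(\delta(b)\otimes c)=D\big(j(b)-i(b)\big)\,c=\delta(b)\otimes c.
\]
The elements $\delta(b)\otimes c$ span $M$, so $D\phi=\id_M$.

Next, the two maps $E=\phi D$ and $E=\id_C-i\nabla$ both obey the rule
\[
E(cc')=i(\nabla(c))\,E(c')+E(c)\,c'.
\]
Both vanish on $i(B)$ and send $j(b)$ to $j(b)-i(b)$. Since $i(B)$ and $j(B)$ generate $C$, the two maps are equal. In particular, $\phi D$ is the identity on $I$.
\end{proof}

\section{Comparison of the two notions of epimorphism}
We can now prove the theorem of Chuang and Lazarev.

\begin{defi}
A map of dg algebras $A\to B$ is called
\begin{enumerate}
\item a \emph{homotopy epimorphism} if $B*^{\Le}_AB\to B$ is a quasi-isomorphism;
\item a \emph{homological epimorphism} if $B\otimes^{\Le}_AB\to B$ is a quasi-isomorphism.
\end{enumerate}
\end{defi}

\begin{theorem}[{\cite[Theorem 4.4]{CL}}]\label{thm:main}
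For any map $A\to B$ of dg algebras over a commutative ring, being a homotopy epimorphism is equivalent to being a homological epimorphism.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:model} we may take $A\to B$ to be cellular and work with the ordinary maps $\nabla$ and $\mu$. Both are surjective, and $\Ker\nabla\cong\Omega\otimes_BC$ by Lemma \ref{lem:kernel}. So we must show that $\Omega\otimes_BC$ is acyclic if and only if $\Omega$ is.

The maps $j$ and $\nabla$ make $B$ a retract of the left dg $B$-module $C$. Thus $\Omega$ is a retract of $\Omega\otimes_BC$, and it is acyclic whenever the latter is.

Conversely, let $\Omega$ be acyclic. The right dg $B$-module $B\otimes_AB$ is semi-free by Lemma \ref{lem:semifree}, so the projection $\pi$ of (\ref{eq:projection}) is null-homotopic by (B). Restricting a null-homotopy to $\Omega$ gives a right $B$-linear map $h:\Omega\to\Omega$ with $dh+hd=\id$. Then $h\otimes\id$ contracts $\Omega\otimes_BC$.
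\end{proof}

\begin{rem}
In \cite[Section 2]{CL} the derived free product is also described, for $A$ flat over $\ground$, by resolving $B$ over $A$ and leaving $A$ unchanged. With flatness understood in the homotopical sense, as in \cite[Section 2.1]{BCL}, it is shown there that this computes the homotopy pushout. Theorem \ref{thm:main} therefore covers that description as well.
\end{rem}

\begin{rem}
For ordinary algebras, Lemma \ref{lem:kernel} and the retraction above show that $I=0$ if and only if $\Omega=0$. This is the classical criterion recalled in the introduction, so the underived and derived statements come from the same identity.
\end{rem}

Lemma \ref{lem:kernel} also gives information when the conditions of the theorem fail.

\begin{cor}
Let $A\to B$ be an epimorphism of ordinary $\ground$-algebras, let $n\geq1$, and suppose that $\Tor^A_m(B,B)=0$ for $0<m<n$. Then $H_m(B*^{\Le}_AB)=0$ for $0<m<n$, and
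\[
H_n(B*^{\Le}_AB)\cong\Tor^A_n(B,B).
\]
\end{cor}
\begin{proof}
Killing homology one degree at a time, choose a cellular model $A'\to B'$ with generators in non-negative degrees, and form $C$, $I$ and $\Omega$ for this model. The maps $\nabla$ and $\mu$ are split surjections of complexes. Hence for $m>0$ we have $H_m(I)\cong H_m(B*^{\Le}_AB)$ and $H_m(\Omega)\cong\Tor^A_m(B,B)$. Also $H_0(C)\cong B*_AB\cong B$, so $H_0(I)=0$.

Since $C=j(B')\oplus I$ as a left dg $B'$-module, Lemma \ref{lem:kernel} gives
\[
I\cong\Omega\oplus(\Omega\otimes_{B'}I).
\]
It follows that $H_0(\Omega)=0$, so $\Omega$ has no homology below degree $n$. As $B'$ is non-negatively graded, $\Omega$ has a semi-free resolution concentrated in degrees $\geq n$, and $I$ is quasi-isomorphic to its truncation in degrees $\geq1$. Moreover $\Omega$ is a direct summand of a semi-free module, so $\Omega\otimes_{B'}I$ is the derived tensor product. This complex thus has no homology in degrees $\leq n$, and $H_m(I)\cong H_m(\Omega)$ for all $m\leq n$.
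\end{proof}

\begin{thebibliography}{99}
\bibitem{Bam} F. Bambozzi, {\em Homological and homotopical epimorphisms in monoidal $\infty$-categories}, \texttt{arXiv:2610.34592}.

\bibitem{BD} G. M. Bergman and W. Dicks, {\em Universal derivations and universal ring constructions}, Pacific J. Math. 79 (1978), 293--337.

\bibitem{BCL} C. Braun, J. Chuang and A. Lazarev, {\em Derived localisation of algebras and modules}, Adv. Math. 328 (2018), 555--622.

\bibitem{CL} J. Chuang and A. Lazarev, {\em Homological epimorphisms, homotopy epimorphisms and acyclic maps}, \texttt{arXiv:1908.11283}.

\bibitem{Coh1} P. M. Cohn, {\em On the free product of associative rings}, Math. Z. 71 (1959), 380--398.

\bibitem{Coh} P. M. Cohn, {\em Skew fields. Theory of general division rings}, Encyclopedia of Mathematics and its Applications 57, Cambridge University Press, 1995.

\bibitem{Cun} J. Cuntz, {\em A new look at $KK$-theory}, $K$-Theory 1 (1987), 31--51.

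\bibitem{CQ} J. Cuntz and D. Quillen, {\em Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, {\em Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Lew} J. Lewin, {\em A matrix representation for associative algebras. I}, Trans. Amer. Math. Soc. 188 (1974), 293--308.

\bibitem{Lur} J. Lurie, {\em Higher algebra}, 2017.

\bibitem{Ram} M. Ramzi, {\em Separability in homotopical algebra}, \texttt{arXiv:2305.17236}.

\bibitem{SS} S. Schwede and B. Shipley, {\em Algebras and modules in monoidal model categories}, Proc. London Math. Soc. (3) 80 (2000), 491--511.

\bibitem{Sil} L. Silver, {\em Noncommutative localizations and applications}, J. Algebra 7 (1967), 44--76.
\end{thebibliography}
\end{document}
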